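# A direct proof of the Luger–Reiffenstein eigenvalue criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luger and Reiffenstein characterised the real eigenvalues of the self-adjoint extension given by Krein's formula in terms of the generalised values of the $Q$-function $m$ and the parameter $\tau$. We give a short proof of their theorem in full generality, that is, in Pontryagin spaces and for arbitrary defect. The proof compresses the resolvent identity and reads off the eigenvectors. For the formulation by boundary limits, we show that the single formula $(Q(\lambda)+i)^{-1}(y+ix)$ always provides the required directional function. As a supplement, we prove the conjecture stated in their paper.

## 1. The theorem

Let $\mathcal G$ be a Hilbert space of any dimension and fix $\alpha\in\mathbb R$. Inner products are linear in the first argument, and $^+$ denotes the Pontryagin space adjoint.

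A function $Q$ belongs to the generalised Nevanlinna class $\mathcal N(\mathcal G)$ if and only if it has a *realisation* $(\mathcal K,A,\gamma)$. This means that $A$ is a self-adjoint relation in a Pontryagin space $\mathcal K$, the map $\gamma:\mathcal G\to\mathcal K$ is bounded and linear, and for some $\lambda_0\in\rho(A)\cap\mathbb C^+$,
$$
Q(\lambda)=Q(\lambda_0)^*+(\lambda-\bar\lambda_0)\gamma^+\gamma_\lambda,
\qquad
\gamma_\lambda:=\bigl(I+(\lambda-\lambda_0)(A-\lambda)^{-1}\bigr)\gamma .
$$
The realisation can be chosen *minimal*, meaning that the ranges of the $\gamma_\lambda$ are total in $\mathcal K$; see [5, Proposition 2.2]. Given a minimal realisation, the *generalised value* of $Q$ at $\alpha$ is defined in [9] as the linear relation
$$
Q(\alpha):=Q(\lambda_0)^*+(\alpha-\bar\lambda_0)\gamma^+\bigl(I+(\alpha-\lambda_0)(A-\alpha)^{-1}\bigr)\gamma .
$$

Now let $S$ be a simple closed symmetric operator in a Pontryagin space $\Pi$. Let $A$ be a self-adjoint extension of $S$ in $\Pi$ with $\lambda_0\in\rho(A)\cap\mathbb C^+$, let $\gamma:\mathcal G\to\ker(S^+-\lambda_0)$ be a bounded linear bijection, and let $m$ be a $Q$-function of $(S,A,\gamma)$. Thus $(\Pi,A,\gamma)$ is a minimal realisation of $m$, and $\gamma$ is injective. We use nothing else about $S$.

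An extension $\widetilde A$ in a Pontryagin space $\widetilde\Pi\supseteq\Pi$ is *$\Pi$-minimal* if $\Pi$ and the spaces $(\widetilde A-\lambda)^{-1}\Pi$, $\lambda\in\rho(\widetilde A)$, are together total in $\widetilde\Pi$. The minimality condition displayed in [9] implies this one. Let $P$ be the orthogonal projection onto $\Pi$.

**Theorem 1** ([9, Theorem 4.1]). *Let $\tau\in\mathcal N(\mathcal G)$ be such that $m+\tau$ is regular, i.e. boundedly invertible at some point. Let $\widetilde A$ be a $\Pi$-minimal self-adjoint extension of $S$ satisfying Krein's formula*
$$
P(\widetilde A-\lambda)^{-1}|_\Pi=(A-\lambda)^{-1}-\gamma_\lambda\bigl(m(\lambda)+\tau(\lambda)\bigr)^{-1}\gamma_{\bar\lambda}^+ .
$$
*Then there is a linear bijection between $\ker(\widetilde A-\alpha)$ and*
$$
\mathcal E:=\{(x;y):\ (x;y)\in m(\alpha),\ (x;-y)\in\tau(\alpha)\}.
$$
*In particular, $\alpha$ is an eigenvalue of $\widetilde A$ if and only if $\mathcal E\ne\{(0;0)\}$.*

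The criterion also has a purely analytic form. Call $(x;y)$ a *directional pair* of $Q$ at $\alpha$ if there is a $\mathcal G$-valued function $f$, holomorphic in $\mathbb C^+$ near $\alpha$, such that
$$
f(\lambda)\to x,\qquad Q(\lambda)f(\lambda)\to y,\qquad
\frac{\operatorname{Im}(Q(\lambda)f(\lambda),f(\lambda))}{\operatorname{Im}\lambda}=O(1)
$$
as $\lambda\to\alpha$ nontangentially. Such an $f$ is a *directional function*.

**Theorem 2.** *For $Q\in\mathcal N(\mathcal G)$, the relation $Q(\alpha)$ is the set of directional pairs of $Q$ at $\alpha$. For every $(x;y)\in Q(\alpha)$, a corresponding directional function is*
$$
f(\lambda)=(Q(\lambda)+i)^{-1}(y+ix).
$$

The first assertion is from [9, Theorem 3.18]. It shows that $Q(\alpha)$ does not depend on the minimal realisation, and it turns Theorem 1 into the analytic criterion [9, Corollary 4.2]. Our proof of Theorem 1 does not use Theorem 2.

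## 2. Earlier work and what is new

Behrndt and Luger [2] proved the criterion for defect one. The general theorem is due to Luger and Reiffenstein [9], who also report a similar unpublished Hilbert space result of Hassi. Theirs is the only proof in full generality that I know.

That proof first makes $\tau$ invertible by a shift and forms the block function
$$
\widetilde M=-\begin{pmatrix}m&-I\\-I&-\tau^{-1}\end{pmatrix}^{-1}.
$$
It imports from [2, Proposition 4.6] a $\Pi$-minimal extension that satisfies Krein's formula and realises $\widetilde M$ minimally, and identifies this extension with $\widetilde A$. It then converts eigenvectors into pole vectors of $\widetilde M$. Finally it undoes the two inversions, using the realisation theorem for $-Q^{-1}$ and an inversion rule for generalised values. The analytic form needs, in addition, Langer's spectral function and a self-adjoint perturbation $\Theta$ adapted to $Q$ and $\alpha$.

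In Hilbert spaces one can also describe $\widetilde A$ by the coupling method of Derkach, Hassi, Malamud and de Snoo [6]. For general $\tau$, that method rests on the realisation theory of boundary relations.

The contributions of this paper are as follows.

* **Theorem 1** is proved by one computation inside the given space $\widetilde\Pi$. No extension is constructed. The shift, the block function, the imported realisation theorem and the inversion rules are all eliminated, and no boundary relations are used.
* **Theorem 2** is proved by an elementary estimate, without spectral functions. The constant $i$ replaces $\Theta$ for all $Q$ and $\alpha$ at once.
* **The conjecture** of [9, Section 4.4] is proved in Section 6. That section is not needed for the two theorems.

Several ideas are borrowed. That the exit space should realise $\tau$ is the idea behind coupling [6]. The kernel in Step 1 of Section 4 is classical in the theory of generalised resolvents; see [1, Chapter 4]. Condition (3) is in the spirit of Sarason's treatment of angular derivatives [10]. The weak limit argument in Section 5 comes from [4, 5], and directional functions built from $(Q+\Theta)^{-1}$ with $\Theta=\Theta^*$ appear in [5, 9].

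## 3. Preliminaries

The proofs of Theorems 1 and 2 use three textbook facts about Pontryagin spaces; see [7] for the first and [3, 8] for the others.

* **(F1)** A self-adjoint relation with nonempty resolvent set has only finitely many nonreal spectral points.
* **(F2)** If two total families in two Pontryagin spaces have the same inner products, then a unitary operator maps one family to the other.
* **(F3)** In a space of negative index $\kappa$, every dense subspace contains mutually orthogonal vectors $e_1,\dots,e_\kappa$ with $[e_k,e_k]=-1$. For such vectors, $\|w\|^2:=[w,w]+2\sum_k|[w,e_k]|^2$ defines a Hilbert norm which gives the topology, and $|[w,v]|\le\|w\|\|v\|$.

The letters $\lambda,\nu$ denote nonreal points of the relevant resolvent sets. By (F1) and the identity theorem, holomorphic identities and minimality conditions can be tested on any nonempty open set of such points that is symmetric about $\mathbb R$.

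For an operator family $X_\lambda$ we write $X^\lambda:=(X_{\bar\lambda})^+$.

Let $(\mathcal K,A,\gamma)$ be a minimal realisation of $Q$, and put $R_\lambda=(A-\lambda)^{-1}$. The resolvent identity gives the standard formulas
$$
\begin{aligned}
\gamma_\lambda-\gamma_\nu&=(\lambda-\nu)R_\nu\gamma_\lambda,\\
\gamma^\lambda-\gamma^\nu&=(\lambda-\nu)\gamma^\nu R_\lambda,\\
Q(\lambda)-Q(\nu)&=(\lambda-\nu)\gamma^\nu\gamma_\lambda .
\end{aligned}\tag{1}
$$
In particular, all $\gamma_\lambda$ have the same kernel. Minimality says that $\bigcap_\lambda\ker\gamma^\lambda=\{0\}$.

For $v\in\mathcal K$ put $v_\lambda:=v+(\lambda-\alpha)R_\lambda v$. Then $v_\lambda=0$ if and only if $v\in\ker(A-\alpha)$, and the resolvent identity gives
$$
v_\lambda-v_\nu=(\lambda-\nu)R_\nu v_\lambda. \tag{2}
$$
Call $v$ a *state* of the pair $(x;y)$ if
$$
Q(\lambda)x-y=(\lambda-\alpha)\gamma^\lambda v\qquad\text{for all }\lambda. \tag{3}
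$$
By minimality, a pair has at most one state.

**Lemma.** *(a) Given $x$ and $v$, there is a $y$ satisfying (3) if and only if $v_\lambda=\gamma_\lambda x$ for one $\lambda$, or equivalently for all $\lambda$.*

*(b) A pair belongs to $Q(\alpha)$ if and only if it has a state.*

*Proof.* (a) Put $d_\lambda=\gamma_\lambda x-v_\lambda$ and $y(\lambda)=Q(\lambda)x-(\lambda-\alpha)\gamma^\lambda v$. By (1) and (2),
$$
d_\lambda-d_\nu=(\lambda-\nu)R_\nu d_\lambda,\qquad
y(\lambda)-y(\nu)=(\lambda-\nu)\gamma^\nu d_\lambda .
$$
If one $d_\lambda$ vanishes, then all do, and $y(\cdot)$ is constant. If $y(\cdot)$ is constant, then $d_\lambda=0$ by minimality.

(b) The relation $I+(\alpha-\lambda_0)(A-\alpha)^{-1}$ and the graph of $v\mapsto v_{\lambda_0}$ are mutually inverse: they consist of the pairs $(k'-\alpha k;\,k'-\lambda_0k)$ and $(k'-\lambda_0k;\,k'-\alpha k)$, respectively, with $(k;k')\in A$. So $(x;y)\in Q(\alpha)$ means that some $v$ satisfies $v_{\lambda_0}=\gamma x$ and $y=y(\bar\lambda_0)$. Now apply (a). ∎

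## 4. Proof of Theorem 1

Let $(\Upsilon,T,\delta)$ be the minimal realisation of $\tau$ used to define $\tau(\alpha)$. Let $\lambda,\nu$ range over the nonreal points of $\rho(A)\cap\rho(T)\cap\rho(\widetilde A)$ at which $N_\lambda:=(m(\lambda)+\tau(\lambda))^{-1}$ exists as a bounded operator. This set is open and symmetric, and it is nonempty by regularity and (F1). Put $\widetilde R_\lambda=(\widetilde A-\lambda)^{-1}$ and $\Pi'=(I-P)\widetilde\Pi$.

**Step 1: the exit space $\Pi'$ is $\Upsilon$.** Define on $\Pi$ the operators
$$
C_\lambda=P\widetilde R_\lambda|_\Pi,\qquad
X_\lambda=(I-P)\widetilde R_\lambda|_\Pi,\qquad
Y_\lambda=-\delta_\lambda N_\lambda\gamma^\lambda .
$$
Compressing the resolvent identity of $\widetilde A$ to $\Pi$ gives
$$
C_\lambda-C_\nu=(\lambda-\nu)(C_\nu C_\lambda+X^\nu X_\lambda).
$$
On the other hand, Krein's formula $C_\lambda=R_\lambda-\gamma_\lambda N_\lambda\gamma^\lambda$ and (1) give
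$$
\begin{aligned}
(\lambda-\nu)C_\nu C_\lambda
&=R_\lambda-R_\nu-(\gamma_\lambda-\gamma_\nu)N_\lambda\gamma^\lambda-\gamma_\nu N_\nu(\gamma^\lambda-\gamma^\nu)\\
&\qquad+\gamma_\nu N_\nu\bigl(m(\lambda)-m(\nu)\bigr)N_\lambda\gamma^\lambda\\
&=C_\lambda-C_\nu-\gamma_\nu N_\nu\bigl(\tau(\lambda)-\tau(\nu)\bigr)N_\lambda\gamma^\lambda\\
&=C_\lambda-C_\nu-(\lambda-\nu)Y^\nu Y_\lambda .
\end{aligned}
$$
Hence $X^\nu X_\lambda=Y^\nu Y_\lambda$, by continuity also for $\lambda=\nu$. So the families $X_\lambda h$ and $Y_\lambda h$, $h\in\Pi$, have the same inner products.

The first family is total in $\Pi'$ by $\Pi$-minimality. The second is total in $\Upsilon$, because $\gamma_{\bar\lambda}$ is injective and so $N_\lambda\gamma^\lambda$ has dense range. By (F2) we may identify $\Pi'$ with $\Upsilon$ in such a way that $X_\lambda=Y_\lambda$. Taking adjoints gives $P\widetilde R_\lambda|_{\Pi'}=Y^\lambda$, and therefore
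$$
P\widetilde R_\lambda(v+u)=R_\lambda v-\gamma_\lambda N_\lambda(\gamma^\lambda v+\delta^\lambda u),
\qquad v\in\Pi,\ u\in\Upsilon. \tag{4}
$$

**Step 2: the eigenvalue equation.** Let $w=v+u$ and $w_\lambda=w+(\lambda-\alpha)\widetilde R_\lambda w$. Suppose that $Pw_\lambda=0$ for all $\lambda$. Then (2), applied to $\widetilde A$, gives $P\widetilde R_\nu w_\lambda=0$ for $\nu\neq\lambda$, so $w_\lambda=0$ by $\Pi$-minimality. Thus $w\in\ker(\widetilde A-\alpha)$ if and only if $Pw_\lambda=0$ for all $\lambda$. By (4), this condition reads
$$
v_\lambda=\gamma_\lambda x(\lambda)\ \text{ for all }\lambda,
\qquad\text{where }\ x(\lambda):=(\lambda-\alpha)N_\lambda(\gamma^\lambda v+\delta^\lambda u). \tag{5}
$$

We claim that (5) holds if and only if there are $x,y\in\mathcal G$ such that, for all $\lambda$,
$$
m(\lambda)x-y=(\lambda-\alpha)\gamma^\lambda v,\qquad
\tau(\lambda)x+y=(\lambda-\alpha)\delta^\lambda u. \tag{6}
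$$
Assume (6). Adding the two equations gives $x(\lambda)=x$, and the first equation gives $v_\lambda=\gamma_\lambda x$ by Lemma (a). This is (5).

Assume (5), and let $x$ be one value of $x(\cdot)$. By Lemma (a), the first equation of (6) holds for some $y$, and $v_\lambda=\gamma_\lambda x$ for all $\lambda$. Since $\gamma_\lambda$ is injective, $x(\lambda)=x$ for all $\lambda$. This identity is the sum of the two equations in (6), so the second holds too.

**Conclusion.** Equations (6) say that $v$ is the state of $(x;y)$ for $m$, and $u$ is the state of $(x;-y)$ for $\tau$. By Lemma (b), the assignment $(x;y)\mapsto v+u$ is therefore a well-defined linear map of $\mathcal E$ onto $\ker(\widetilde A-\alpha)$. It is injective: if $v=u=0$, then adding the equations in (6) gives $x=0$, and then $y=0$. ∎

## 5. Proof of Theorem 2

Let $(\mathcal K,A,\gamma)$ be a minimal realisation of $Q$. For $f\in\mathcal G$ write
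$$
g=Q(\lambda)f,\qquad w=\gamma_\lambda f,\qquad \eta=\operatorname{Im}\lambda .
$$
By (1),
$$
Q(\nu)f-g=(\nu-\lambda)\gamma^\nu w,\qquad \operatorname{Im}(g,f)=\eta\,[w,w]. \tag{7}
$$
So the third condition on a directional function says that $[w,w]$ is bounded.

**An estimate.** Apply (F3) to the span of the ranges of the $\gamma_\nu$. This yields finitely many nonreal points $\nu_j$ and a constant $c$ such that $\|z\|^2\le[z,z]+c\sum_j\|\gamma^{\nu_j}z\|^2$ for all $z\in\mathcal K$. By (7) and (F1), there are $C,\varepsilon>0$ such that
$$
\|w\|^2\le[w,w]+C\bigl(\|f\|^2+\|g\|^2\bigr)
\qquad\text{for all } f\in\mathcal G,\ 0<|\eta|<\varepsilon. \tag{8}
$$
We may assume $4C\varepsilon\le1$.

**Directional pairs belong to $Q(\alpha)$.** Let $f(\cdot)$ be a directional function with pair $(x;y)$. By (8), the vectors $w=\gamma_\lambda f(\lambda)$ are bounded along $\lambda=\alpha+i/n$, so a subsequence converges weakly to some $v$. Passing to the limit in the first identity of (7) gives (3). Hence $(x;y)\in Q(\alpha)$.

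**Invertibility of $Q(\lambda)+i$.** Let $0<|\eta|<\varepsilon$, and let $\pm$ be the sign of $\eta$. By (7) and (8),
$$
\|g\pm if\|^2=\|f\|^2+\|g\|^2+2|\eta|\,[w,w]\ge\tfrac12\bigl(\|f\|^2+\|g\|^2\bigr). \tag{9}
$$
Thus, for $0<\eta<\varepsilon$, both $Q(\lambda)+i$ and its adjoint $Q(\bar\lambda)-i$ are bounded below. So $(Q(\lambda)+i)^{-1}$ exists and is holomorphic in this strip.

**Elements of $Q(\alpha)$ are directional pairs.** Let $(x;y)$ have the state $v$. For any $f\in\mathcal G$, equation (3) at $\bar\lambda$ gives $(\lambda-\alpha)[w,v]=(g,x)-(f,y)$. Together with (7), this yields
$$
\operatorname{Im}(g-y,f-x)=\operatorname{Im}\bigl((\lambda-\alpha)[w,w-v]\bigr)+\operatorname{Im}(y,x). \tag{10}
$$
First take $f=x$. Then $w=v_\lambda$, and $(\lambda-\alpha)[w,w-v]=|\lambda-\alpha|^2[v_\lambda,R_\lambda v]$. This number is real because $(R_\lambda v;v_\lambda)\in A-\alpha$. Hence $\operatorname{Im}(y,x)=0$.

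Now take $f=(Q(\lambda)+i)^{-1}(y+ix)$ with $0<\eta<\varepsilon$. Then $g-y=-i(f-x)$, and (10) becomes
$$
\|f-x\|^2+\eta\,[w,w]=\operatorname{Im}\bigl((\lambda-\alpha)[w,v]\bigr).
$$
In a sector $|\lambda-\alpha|\le s\eta$, this identity together with (8) and (9) gives
$$
\eta^{-1}\|f-x\|^2+\|w\|^2\le s\|v\|\,\|w\|+2C\|y+ix\|^2 .
$$
So $w$, and hence $[w,w]$, is bounded in the sector, and $\|g-y\|=\|f-x\|=O(\eta^{1/2})$. Thus $f$ is a directional function with pair $(x;y)$. ∎

## 6. Supplement: the conjecture of Luger and Reiffenstein

A *common pole vector* of $m$ and $\tau$ at $\alpha$ is a vector $y\ne0$ with $(0;y)\in m(\alpha)\cap\tau(\alpha)$. Part (b) below is conjectured in [9, Section 4.4]. It was known for scalar functions [2], and for functions that are locally of class $\mathcal N_0$ at $\alpha$ [9].

**Theorem 3.** *(a) If $m,\tau\in\mathcal N(\mathcal G)$ have no common pole vector at $\alpha$, then $(m+\tau)(\alpha)=m(\alpha)+\tau(\alpha)$.*

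*(b) In the setting of Theorem 1, $\alpha$ is an eigenvalue of $\widetilde A$ if and only if $m$ and $\tau$ have a common pole vector at $\alpha$, or $(x;0)\in(m+\tau)(\alpha)$ for some $x\neq0$.*

We use one more standard fact [3, 8]. If $L$ is a closed subspace of a Pontryagin space and $L_0=L\cap L^\perp$, then $L_0$ is finite-dimensional, $L/L_0$ is a Pontryagin space, and $L_0^\perp=L+L^\perp$.

*Proof.* (a) Take minimal realisations $(\Pi,A,\gamma)$ of $m$ and $(\Upsilon,T,\delta)$ of $\tau$. In $\Pi\oplus\Upsilon$, the relation $A\oplus T$ and the maps $\Gamma_\lambda x=\gamma_\lambda x+\delta_\lambda x$ realise $M=m+\tau$, possibly not minimally.

Let $L$ be the closed span of the ranges of the $\Gamma_\lambda$. By (1), the spaces $L$, $L^\perp$ and $L_0$ are invariant under the resolvent of $A\oplus T$. The operators induced on $L/L_0$ inherit the resolvent identity and the symmetry $R_\lambda^+=R_{\bar\lambda}$, so they form the resolvent of a self-adjoint relation. With the maps induced by $\Gamma_\lambda$, this relation realises $M$ minimally.

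Fix $\lambda$ and put
$$
B=I+(\lambda-\alpha)\bigl((A\oplus T)-\lambda\bigr)^{-1},\qquad
y(x,w)=M(\lambda)x-(\lambda-\alpha)\Gamma^\lambda w .
$$
Adding a vector of $L^\perp$ to $w$ does not change $y(x,w)$. By the Lemma,
$$
\begin{aligned}
m(\alpha)+\tau(\alpha)&=\{(x;y(x,w)):\ w\in\Pi\oplus\Upsilon,\ Bw=\Gamma_\lambda x\},\\
M(\alpha)&=\{(x;y(x,w)):\ w\in L,\ Bw-\Gamma_\lambda x\in L_0\}.
\end{aligned}
$$

Suppose that $z=v+u\in L_0$ and $Bz=0$. Then $v$ and $u$ are the states of pairs $(0;y_1)\in m(\alpha)$ and $(0;y_2)\in\tau(\alpha)$, and $y_1+y_2=y(0,z)=0$. As there is no common pole vector, $y_1=y_2=0$, and so $z=0$. Since $L_0$ is finite-dimensional, $BL_0=L_0$. The same argument at $\bar\lambda$ gives $B^+L_0=L_0$.

If $Bw-\Gamma_\lambda x\in L_0$, we can therefore change $w$ by a vector of $L_0$ to obtain $Bw=\Gamma_\lambda x$. Hence $M(\alpha)\subseteq m(\alpha)+\tau(\alpha)$.

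Conversely, let $Bw=\Gamma_\lambda x$. Then $w$ is orthogonal to $B^+L_0=L_0$, so $w=w_1+w_2$ with $w_1\in L$ and $w_2\in L^\perp$. Now $Bw_1-\Gamma_\lambda x=-Bw_2\in L\cap L^\perp=L_0$, and $y(x,w_1)=y(x,w)$. This gives the reverse inclusion.

(b) If $y$ is a common pole vector, then $(0;y)\in\mathcal E$, so $\alpha$ is an eigenvalue. If there is none, every nonzero pair in $\mathcal E$ has $x\ne0$. Such a pair exists if and only if $(x;0)\in m(\alpha)+\tau(\alpha)$ for some $x\ne0$. Apply (a) and Theorem 1. ∎
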